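\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\defn}[1]{\textsf{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\NC}{N\!C}
\DeclareMathOperator{\Sort}{Sort}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\imaj}{imaj}
\DeclareMathOperator{\fmaj}{fmaj}
\DeclareMathOperator{\ifmaj}{ifmaj}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\nneg}{neg}
\DeclareMathOperator{\Neg}{Neg}

\begin{document}
\title[Catalan bijections from one lemma]{Catalan bijections on permutations and on\\ signed permutations from one lemma}
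\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Stump found bijections from Dyck paths to noncrossing partitions and to $231$-avoiding permutations that turn the area into the inversion number and, up to complementation, the major index into the sum of the major and the inverse major index. He extended both to signed permutations. We obtain all eight identities from one lemma on two-coloured arc diagrams, which is proved by a direct count.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A partition of a finite set of integers is \defn{noncrossing} if no two distinct blocks contain elements $a,c$ and $b,d$, respectively, with $a<b<c<d$. Turning each block into an increasing cycle, we view the noncrossing partitions of $[n]=\{1,\dots,n\}$ as a subset $\NC_n$ of the symmetric group $\Sym_n$. A permutation $\sigma=[\sigma_1,\dots,\sigma_n]$ is \defn{$231$-avoiding} if it has no subword $yzx$ with $x<y<z$. These permutations form the set $\Sort_n$.

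A \defn{Dyck path} leads from $(0,0)$ to $(n,n)$ by north steps $N$ and east steps $E$, staying weakly above the diagonal. We write $\D_n$ for the set of these paths and treat paths as words. A \defn{peak} is a factor $NE$ and a \defn{valley} is a factor $EN$. The \defn{position} of either is the number of steps before its corner.

This paper gives a short proof of the theorems of C.~Stump~\cite{Stu} that relate statistics on these three families and on their analogues of type $B$.

\subsection{Results for the group of permutations}

For a word $u$ of distinct integers, $\inv(u)$ counts the pairs $i<j$ with $u_i>u_j$, and $\maj(u)$ is the sum of all $i$ with $u_i>u_{i+1}$. For $\sigma\in\Sym_n$ put $\imaj(\sigma)=\maj(\sigma^{-1})$. For a word $W$ in $N$ and $E$, let $\maj(W)$ be the sum of the positions of its valleys. For $D\in\D_n$, let $\area(D)$ be the number of full unit boxes between $D$ and the diagonal.

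\begin{theorem}[{\cite[Theorem 1.2]{Stu}}]\label{th:A}
There are explicit bijections $\phi_n:\D_n\to\NC_n$ and $\psi_n:\D_n\to\Sort_n$ such that, for every $D\in\D_n$, both $\sigma=\phi_n(D)$ and $\sigma=\psi_n(D)$ satisfy
\begin{equation}\label{eq:A}
\area(D)=\inv(\sigma),\qquad n(n-1)-\maj(D)=\maj(\sigma)+\imaj(\sigma).
\end{equation}
\end{theorem}

By a formula of P.A.~MacMahon~\cite{Mac}, the generating function of $\maj$ on $\D_n$ is $\frac{1}{[n+1]_q}\left[\begin{smallmatrix}2n\\ n\end{smallmatrix}\right]_q$. This polynomial is palindromic of degree $n(n-1)$, so it is also the generating function of $\maj+\imaj$ on $\NC_n$ and on $\Sort_n$, which is \cite[Theorem 1.1]{Stu}.

\subsection{Extensions to the group of signed permutations}

The group $B_n$ consists of the permutations $\sigma$ of $\{\pm1,\dots,\pm n\}$ with $\sigma_{-i}=-\sigma_i$. The other notions in the next two statements are defined in Section~\ref{sec:B}.

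\begin{theorem}[{\cite[Theorem 1.3]{Stu}}]\label{th:B}
There are explicit bijections $\phi_{B_n}:\D_{B_n}\to\rev(\NC_{B_n})$ and $\psi_{B_n}:\D_{B_n}\to\Sort_{B_n}$ such that, for every $D\in\D_{B_n}$, both $\sigma=\phi_{B_n}(D)$ and $\sigma=\psi_{B_n}(D)$ satisfy
\begin{equation}\label{eq:B}
\area(D)=\inv_B(\sigma),\qquad 2n^2-\fmaj(D)=\fmaj(\sigma)+\ifmaj(\sigma).
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.4]{Stu}}]\label{cor:B}
On each of $\rev(\NC_{B_n})$ and $\Sort_{B_n}$, the statistic $\fmaj+\ifmaj$ has generating function $\left[\begin{smallmatrix}2n\\ n\end{smallmatrix}\right]_{q^2}$.
\end{corollary}

In \cite{Stu}, each of the four maps has its own argument for the major index. There are two inductions over decompositions of paths, a passage through a chain of earlier bijections, and an analysis of a factorization of sortable elements. The area is treated separately in each case.

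Here we colour the steps of a Dyck path black and white, match black steps with white steps, and read the matching as a permutation. Inversions are then overlapping pairs of arcs, which are counted by the area. A valley preceded by $i$ black and $j$ white steps has position $i+j$, and it accounts for an ascent of $\sigma$ at $i$ and an ascent of $\sigma^{-1}$ at $j$. This is Lemma~\ref{le:key}, and the four bijections come from four colourings. The remaining work is to recognize their images. For this we use known descriptions of the four families, which we credit and prove where they occur.

\section{Proofs for the group of permutations}\label{sec:A}

A \defn{diagram} on a Dyck path $D\in\D_m$ is a colouring of its steps in black and white, together with a partition of the steps into $m$ pairs, called \defn{arcs}, with two properties.
\begin{itemize}
\item Every arc joins a north step to a later east step of the other colour. The arc is \defn{upper} if its north step is black, and \defn{lower} otherwise.
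\item No two upper arcs cross, and no two lower arcs cross.
\end{itemize}
The \defn{permutation of the diagram} is the $\sigma\in\Sym_m$ for which the $i$-th black step is joined to the $\sigma_i$-th white step. Exchanging the colours replaces $\sigma$ by $\sigma^{-1}$. A peak whose steps have different colours is always an arc, since otherwise its steps would lie on two crossing arcs of the same kind.

Upper and lower arcs are a familiar way to draw permutations, see for example \cite{Cor}, and part~(i) below is in the spirit of the known counts of inversions by crossings and nestings, see \cite{MV}.

\begin{lemma}\label{le:key}
Let $\sigma$ be the permutation of a diagram on a Dyck path $D$.
\begin{itemize}
\item[(i)] We have $\inv(\sigma)=\area(D)$.
\item[(ii)] Let $W$ be a suffix of $D$ with $n\ge1$ steps of each colour, and suppose that
\begin{equation}\label{eq:peak}
\text{within $W$, no one-coloured peak comes later than a step of the other colour.}\tag{P}
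\end{equation}
If $u$ and $v$ are the words formed by the last $n$ letters of $\sigma$ and of $\sigma^{-1}$, then
\[
\maj(W)+\maj(u)+\maj(v)=n(n-1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Say that two arcs \defn{overlap} if each starts before the other ends. We first observe that
\begin{equation}\label{eq:overlap}
\text{two arcs give an inversion of $\sigma$ if and only if they overlap.}
\end{equation}
Indeed, an inversion means that the two black ends and the two white ends come in opposite orders. This fails if one arc lies entirely to the left of the other. It holds for overlapping arcs of the same kind, because they are nested. It also holds if an upper arc overlaps a lower arc, because the black start of the upper arc precedes the black end of the lower arc, while the white start of the lower arc precedes the white end of the upper arc.

(i) When a north step leaves the point $(x,y)$, exactly $y-x$ earlier arcs are still open, and exactly $y-x$ boxes in the row of this step contribute to the area. Summing over the north steps counts every overlapping pair once.

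(ii) For $1\le i<n$, let $F_i$ be the factor of $W$ that begins with its $i$-th black step and ends with its $(i+1)$-st black step. The inner steps of $F_i$ are white, so by \eqref{eq:peak} no two of them form a peak. Two valleys would enclose such a peak, so $F_i$ has at most one valley.

If $F_i$ has no valley, then $F_i=N^aE^b$ with $a,b\ge0$. The arcs of its first and last steps both pass over the point between $N^a$ and $E^b$. They overlap, so $u_i>u_{i+1}$.

Suppose that $F_i$ has a valley. If the first step of $F_i$ is east, its arc ends there. If it is north, then $F_i$ has a peak before the valley. This peak must consist of the first two steps, so it has two colours and is an arc. In both cases the arc of the first step ends before the corner of the valley. Symmetrically, the arc of the last step starts after that corner. Hence $u_i<u_{i+1}$.

Thus the number of valleys of $W$ with exactly $i$ black steps of $W$ before the corner is $1$ if $u_i<u_{i+1}$, and $0$ otherwise. No corner of a valley comes after all $n$ black steps, since a white peak would follow it. Adding up, over all valleys, the number of black steps before the corner therefore gives $\binom n2-\maj(u)$. The same count for white steps gives $\binom n2-\maj(v)$, and the two counts add up to $\maj(W)$.
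\end{proof}

In the rest of this section the arcs are those of the \defn{standard matching}, in which $N$ and $E$ are paired as opening and closing parentheses. It identifies $\D_n$ with the set of noncrossing perfect matchings of $[2n]$. Any colouring that gives each standard arc two colours yields a diagram. All its peaks are arcs, so \eqref{eq:peak} holds for $W=D$, and its permutation satisfies \eqref{eq:A} by Lemma~\ref{le:key}. Theorem~\ref{th:A} thus follows from the next two propositions.

\subsection{Dyck paths and noncrossing partitions}

Colour the even-numbered steps black and the odd-numbered steps white. A standard arc encloses an even number of steps, so it gets two colours. Let $\sigma=\phi_n(D)$ be the resulting permutation: step $2i$ is joined to step $2\sigma_i-1$.

This is the classical correspondence between noncrossing matchings and noncrossing partitions. S.A.~Blanco and T.K.~Petersen \cite[Section 2.2]{BP}, crediting D.~Armstrong, noted that it agrees with Stump's map. T.~Gobet and N.~Williams \cite[Section 3]{GW} proved its area identity again using reduced words.

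\begin{proposition}\label{pr:phi}
The map $\phi_n$ is a bijection from $\D_n$ to $\NC_n$.
\end{proposition}

\begin{proof}
Place the points $1,\dots,2n$ clockwise on a circle, put a label $i$ between the points $2i-1$ and $2i$, and draw the arcs as chords. They cut the disc into convex regions. Walking clockwise around a region from the label $i$, we reach the point $2i$, follow a chord to $2\sigma_i-1$, and arrive at the label $\sigma_i$. So each cycle of $\sigma$ lists the labels of one region in clockwise order, and $\sigma\in\NC_n$.

Conversely, let $\sigma\in\NC_n$. The sets $\bigcup_{i\in A}\{2i-1,2i\}$, for the blocks $A$ of $\sigma$, have disjoint convex hulls. The chords $\{2i,2\sigma_i-1\}$ are sides of these hulls, so they form a noncrossing matching.
\end{proof}

\begin{example}\label{ex:A}
For $D=NNNEENNENNENENEEEE$ we get $\phi_9(D)=[3,2,9,4,6,7,8,5,1]$. Counting black and white steps splits the positions $5,8,11,13$ of the valleys as $2+3$, $4+4$, $5+6$, $6+7$. The permutation has ascents at $2,4,5,6$, and its inverse has ascents at $3,4,6,7$.
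\end{example}

\subsection{Dyck paths and $231$-avoiding permutations}

Now colour the north steps black and the east steps white, and let $\psi_n(D)$ be the resulting permutation. This is D.E.~Knuth's encoding of a stack-sortable permutation by its stack operations \cite[Section 2.2.1]{Knu}. Up to symmetry, its area identity is due to J.~Bandlow and K.~Killpatrick \cite{BK}, and the relation between its descents and the valleys goes back to \cite{Stu231}.

\begin{proposition}\label{pr:psi}
The map $\psi_n$ is a bijection from $\D_n$ to $\Sort_n$.
\end{proposition}

\begin{proof}
A nonempty Dyck path factors uniquely as $D=ND'ED''$ with $D'\in\D_{a-1}$ and $D''\in\D_{n-a}$, and then $\psi_n(D)=[a,\psi_{a-1}(D'),a+\psi_{n-a}(D'')]$. A permutation with first letter $a$ avoids $231$ exactly if it equals $[a,\pi',a+\pi'']$ with $\pi'\in\Sort_{a-1}$ and $\pi''\in\Sort_{n-a}$. The claim follows by induction.
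\end{proof}

\begin{example}
For the path of Example~\ref{ex:A} we get $\psi_9(D)=[9,2,1,8,3,7,4,5,6]$. The positions of the valleys now split as $3+2$, $5+3$, $7+4$, $8+5$.
\end{example}

\begin{remark}
The direction in which the path is read matters. Our $\psi_6$ sends $NNNEENNNEEEE$ to $[6,2,1,5,4,3]$, and \eqref{eq:A} reads $30-5=12+13$. In \cite[Figure 3]{Stu} this permutation is attached to the mirror image of that path.
\end{remark}

\section{Definitions and proofs for the group of signed permutations}\label{sec:B}

The \defn{long word} of $\sigma\in B_n$ is $\sigma_{-n}\cdots\sigma_{-1}\sigma_1\cdots\sigma_n$. Put $\Neg(\sigma)=\{i\in[n]:\sigma_i<0\}$ and $\nneg(\sigma)=|\Neg(\sigma)|$. The \defn{flag major index} and its inverse version are
\[
\fmaj(\sigma)=2\maj([\sigma_1,\dots,\sigma_n])+\nneg(\sigma),\qquad \ifmaj(\sigma)=\fmaj(\sigma^{-1}).
\]
Let $\inv_B$ be the length with respect to the generators $s_0=(1,-1)$ and $s_i=(i,i+1)(-i,-i-1)$ for $1\le i<n$. By \cite[Proposition 8.1.1]{BB},
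\[
\inv_B(\sigma)=|\{1\le i<j\le n:\sigma_i>\sigma_j\}|+|\{1\le i\le j\le n:\sigma_{-i}>\sigma_j\}|,
\]
so the long word has $2\inv_B(\sigma)-\nneg(\sigma)$ inversions.

\subsection{Dyck paths for signed permutations}

The set $\D_{B_n}$ consists of the paths with $2n$ north and east steps that start at $(0,0)$ and stay weakly above the diagonal. Throughout, $(n-k,n+k)$ denotes the endpoint of $D\in\D_{B_n}$, and $W$ denotes its \defn{mirror image}, obtained by reading $D$ backwards and exchanging $N$ and $E$. Thus $DW\in\D_{2n}$. The words $W$ that occur are those of length $2n$ in which no suffix has more north than east steps. We write $\bar p$ for the step of $D$ that mirrors the $p$-th step of $W$.

The statistic $\area(D)$ counts the boxes below $D$ whose lower left corner $(i,j)$ satisfies $0\le i<j<2n-i$. (The column $i=0$ is included, as in \cite[Figure 6]{Stu}.) These are the boxes counted by $\area(DW)$ whose centres lie on or before the axis of symmetry, and $k$ of them lie on the axis. The statistic $\fmaj(D)$ is $2\big(n-k+\sum(2n-i)\big)$, where $i$ runs over the positions of the valleys of $D$. Hence
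\begin{equation}\label{eq:double}
\area(DW)=2\area(D)-k,\qquad \fmaj(D)=2\big(n-k+\maj(W)\big).
\end{equation}

Call a diagram on $DW$ \defn{symmetric} if the reflection $p\leftrightarrow\bar p$ preserves colours and maps arcs to arcs. Each half then has $n$ steps of each colour. Numbering the steps of each colour by $-n,\dots,-1,1,\dots,n$ from left to right turns the permutation of the diagram into the long word of a signed permutation.

\begin{proposition}\label{pr:B}
If a symmetric diagram on $DW$ satisfies \eqref{eq:peak}, then its signed permutation $\sigma$ satisfies \eqref{eq:B}.
\end{proposition}

\begin{proof}
Exactly $2k$ arcs join $D$ to $W$. They correspond to the indices $i$ for which $i$ and $\sigma_i$ have opposite signs, so $\nneg(\sigma)=\nneg(\sigma^{-1})=k$. By \eqref{eq:double}, Lemma~\ref{le:key}(i) for $DW$ says that $2\inv_B(\sigma)-k=2\area(D)-k$, and Lemma~\ref{le:key}(ii) gives
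\[
\fmaj(D)+\fmaj(\sigma)+\ifmaj(\sigma)=2(n-k)+2n(n-1)+2k=2n^2.\qedhere
\]
\end{proof}

Propositions~\ref{pr:phiB} and~\ref{pr:psiB} below supply the two diagrams needed for Theorem~\ref{th:B}. We first recall, following \cite[Section 3.1]{Stu}, how the corollary is deduced from that theorem.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Each maximal run of north steps of $W$ leads from a valley, or from the start, to a peak. So $\fmaj(D)/2$ is the sum of the positions of the peaks of $W$. The standard matching of $W$ leaves $2k$ east steps unmatched. Changing the last $k$ of them to north steps preserves the matched pairs, hence the peaks, and is a bijection onto all words with $n$ letters $N$ and $n$ letters $E$. On these words the sum of the positions of the peaks has generating function $\left[\begin{smallmatrix}2n\\ n\end{smallmatrix}\right]_q$ by \cite{Mac}. This polynomial is palindromic of degree $n^2$, and \eqref{eq:B} gives the claim.
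\end{proof}

\subsection{Dyck paths and reverse noncrossing partitions}

The set $\rev(\NC_{B_n})$ consists of the partitions of $\{\pm1,\dots,\pm n\}$ that are invariant under negation and noncrossing for the usual order. They are viewed in $B_n$ by making each block a cycle that increases in the order $-1,\dots,-n,1,\dots,n$.

Suppose that a block $C$ contains $a>0$ and $-b<0$. The pairs $\{-b,a\}\subseteq C$ and $\{-a,b\}\subseteq-C$ coincide or cross, so $C=-C$. The partition is therefore determined by its restriction $\pi\in\NC_n$ to $[n]$, once we \defn{mark} the blocks $A$ of $\pi$ for which $A\cup-A$ is a block. A marking gives a noncrossing partition exactly if every marked block is \defn{outer}, that is, does not lie between two elements of another block of $\pi$. The signed permutation arises from $\pi$ by negating the entry $\pi_{\max A}=\min A$ for every marked $A$. J.S.~Kim \cite{Kim} describes the usual noncrossing partitions of type $B$ by such markings.

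Let $U=\phi_n^{-1}(\pi)$. Among the arcs of $U$ that come from a block $A$, the arc $\{2\min A-1,2\max A\}$ encloses all others. So outer blocks correspond to \defn{outer arcs}, those enclosed by no other arc, and $\rev(\NC_{B_n})$ is identified with the set of paths $U\in\D_n$ with some outer arcs marked.

Now let $D\in\D_{B_n}$. The standard matching of $W$ leaves east steps $p_1<q_1<\dots<p_k<q_k$ unmatched, and no arc encloses any of them. Changing $p_1,\dots,p_k$ to north steps gives a path $U\in\D_n$ with outer arcs $\{p_j,q_j\}$, which we mark. Let $\phi_{B_n}(D)$ be the corresponding element of $\rev(\NC_{B_n})$.

\begin{proposition}\label{pr:phiB}
The map $\phi_{B_n}:\D_{B_n}\to\rev(\NC_{B_n})$ is a bijection and satisfies \eqref{eq:B}.
\end{proposition}

\begin{proof}
The inverse map changes the north steps of the marked arcs to east steps.

Colour the even-numbered steps of $W$ black and the others white, keep the unmarked arcs, and reflect colours and arcs to $D$. Then add the upper arcs $\{\bar q_j,p_j\}$ and the lower arcs $\{\bar p_j,q_j\}$. The added arcs of either kind are nested, and they cross none of the earlier arcs. So this is a symmetric diagram, and \eqref{eq:peak} holds because the colours alternate in $W$. Its signed permutation is $\phi_n(U)$ with the entries of the marked arcs negated, which is $\phi_{B_n}(D)$. Proposition~\ref{pr:B} applies.
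\end{proof}

\begin{example}
For $D=NNNNEENNENNE$ we have $W=NEENEENNEEEE$, with unmatched steps $3,6,11,12$. Then $\phi_6(U)=[1,3,2,5,4,6]$ and $\phi_{B_6}(D)=[1,3,-2,5,4,-6]$.
\end{example}

\subsection{Dyck paths and sortable elements}

Call a reduced expression $X_1X_2\cdots$ \defn{nested} if $X_1$ is a subword of $s_{n-1}\cdots s_1s_0$ and each further factor is a subword of the preceding one. Empty factors are allowed, and products are composed from right to left. The set $\Sort_{B_n}$ of \defn{sortable elements} consists of the signed permutations having a nested expression with $n$ factors.

Call $\sigma\in B_n$ \defn{aligned} if its long word has no subword $yzx$ with $x<y<z$ and $y>0$. Equivalently, to the right of each positive letter, the smaller letters precede the larger ones. The following lemma is a case of N.~Reading's description of sortable elements by patterns \cite{Rea}. It only translates the definition into one-line notation, and we include a proof to keep the paper self-contained.

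\begin{lemma}\label{le:aligned}
A signed permutation is sortable if and only if it is aligned.
\end{lemma}

\begin{proof}
Let $g(\sigma)\le n$ be the number of positive letters of the long word that have a smaller letter to their right. We show that $\sigma$ has a nested expression if and only if it is aligned, and that $g(\sigma)$ factors then suffice. We use induction on $n$, and for fixed $n$ on the length. The identity is clear.

Suppose first that $\sigma$ maps $\{j+1,\dots,n\}$ to itself for some $1\le j<n$. Equivalently, $s_j$ does not occur in its reduced expressions. Then $\sigma$ splits into commuting parts in $B_j$ and in $\Sym_{n-j}\subseteq B_{n-j}$. It is aligned exactly if both parts are, its nested expressions are the factorwise products of theirs, and $g$ is additive. So induction applies.

Otherwise let $c=s_{n-1}\cdots s_1s_0$ if $\nneg(\sigma)>0$, and $c=s_{n-1}\cdots s_1$ if $\nneg(\sigma)=0$. Write $\sigma=c\tau$. Multiplying $\sigma$ on the left by $s_{n-1},\dots,s_1$ in turn lowers the length each time if and only if
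\begin{equation}\label{eq:first}
n\text{ is the first positive letter of the long word of }\sigma.
\end{equation}
If \eqref{eq:first} holds and $\nneg(\sigma)>0$, then $n$ has a negative position, so a final $s_0$ lowers the length too.

A nested expression of $\sigma$ must have $X_1=c$, so its existence implies \eqref{eq:first}. Being aligned also implies \eqref{eq:first}. Indeed, if $j$ were the largest positive letter to the left of $n$, then the letters from $n$ onwards would be exactly $j+1,\dots,n$, which is the case already treated. We may thus assume \eqref{eq:first}. The nested expressions of $\sigma$ are then those of $\tau$ preceded by the factor $c$.

The long word of $\tau$ arises from that of $\sigma$ by raising the absolute values $1,\dots,n-1$ by one and replacing $n,-n$ by $-1,1$ if $\nneg(\sigma)>0$, and by $1,-1$ if $\nneg(\sigma)=0$. Let $0<y<n$. As $n$ is to the left of $y$, the letter $y$ compares with the later letters of $\sigma$ exactly as $y+1$ compares with the later letters of $\tau$. The letter $n$ of $\sigma$ is not last and is followed only by smaller letters. The letter $1$ of $\tau$ is followed only by larger letters, because $-n$ is the last negative letter of $\sigma$. Hence $\sigma$ is aligned exactly if $\tau$ is, and $g(\sigma)=g(\tau)+1$. This completes the induction.
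\end{proof}

Let $\sigma^+\in\Sym_n$ be the subword of positive letters of the long word of $\sigma$. The set $\Neg(\sigma)$ says where these letters stand, so $\sigma\mapsto(\sigma^+,\Neg(\sigma))$ is a bijection from $B_n$ to $\Sym_n\times2^{[n]}$.

For $D\in\D_{B_n}$, let $I$ be the set of positions of the first $k$ east steps of $W$, and change these steps to north steps. The result $U$ is a Dyck path, the mirror image of the ``lower part'' used in \cite[Section 3.3]{Stu}. The map $D\mapsto(U,I)$ is a bijection onto the pairs in which $U\in\D_n$ and $I$ is a set of positions in the initial run of north steps of $U$. Its inverse changes the steps in $I$ back. We define $\sigma=\psi_{B_n}(D)$ by
\[
\sigma^+=\psi_n(U),\qquad \Neg(\sigma)=I.
\]

\begin{proposition}\label{pr:psiB}
The map $\psi_{B_n}$ is a bijection from $\D_{B_n}$ to $\Sort_{B_n}$ and satisfies \eqref{eq:B}.
\end{proposition}

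\begin{proof}
Let $\sigma\in B_n$ and $p=\max(\Neg(\sigma)\cup\{0\})$. The positive letters to the left of the last negative letter of the long word are the first $p$ letters of $\sigma^+$. So $\sigma$ is aligned exactly if $\sigma^+$ avoids $231$ and its first $p$ letters decrease. By Proposition~\ref{pr:psi} and \eqref{eq:overlap}, this means that $\sigma^+=\psi_n(U)$ for a path $U$ that starts with $N^p$. With Lemma~\ref{le:aligned}, this proves that $\psi_{B_n}$ is a bijection onto $\Sort_{B_n}$.

Colour a step of $W$ black if it is a north step in $U$ and white otherwise, and reflect the colours to $D$. The white east steps of $DW$ are the white steps of $W$. The black north steps of $DW$ are the steps $\bar i$ with $i\in I$ and the north steps of $W$. Draw the standard arcs of $U$ on $W$, and move their left ends to the black north steps of $DW$, keeping their order. Only left ends in the initial run of $U$ move, and they stay to the left of all right ends. So we obtain noncrossing upper arcs, and with their reflections as lower arcs we have a symmetric diagram.

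The positive letters of its signed permutation come from the upper arcs, so they form $\psi_n(U)$. The negative entries at positive positions come from the black east steps of $W$, whose numbers form $I$. So the signed permutation is $\psi_{B_n}(D)$. A one-coloured peak of $W$ is black, so its east step lies in $I$ and precedes all white steps of $W$. Thus \eqref{eq:peak} holds, and Proposition~\ref{pr:B} applies.
\end{proof}

\begin{example}
For $D=NNNNEEENNNNE$ we have $W=NEEEENNNEEEE$, $I=\{2,3\}$ and $U=NNNEENNNEEEE$. Hence $\sigma^+=[6,2,1,5,4,3]$ and $\sigma=\psi_{B_6}(D)=[1,-2,-6,5,4,3]$. Here $\fmaj(D)+\fmaj(\sigma)+\ifmaj(\sigma)=18+26+28=2\cdot6^2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BK} J.~Bandlow and K.~Killpatrick, \emph{An area-to-inv bijection between Dyck paths and $312$-avoiding permutations}, Electron. J. Combin. \textbf{8} (2001), R40.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics, vol.~231, Springer, 2005.

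\bibitem{BP} S.A.~Blanco and T.K.~Petersen, \emph{Counting Dyck paths by area and rank}, arXiv:1206.0803.

\bibitem{Cor} S.~Corteel, \emph{Crossings and alignments of permutations}, arXiv:math/0505031.

\bibitem{GW} T.~Gobet and N.~Williams, \emph{Noncrossing partitions and Bruhat order}, arXiv:1503.00595.

\bibitem{Kim} J.S.~Kim, \emph{New interpretations for noncrossing partitions of classical types}, arXiv:0910.2036.

\bibitem{Knu} D.E.~Knuth, \emph{The art of computer programming}, vol.~1, 2nd ed., Addison-Wesley, 1973.

\bibitem{Mac} P.A.~MacMahon, \emph{Combinatory analysis}, Chelsea, New York, 1960.

\bibitem{MV} A.~de M\'edicis and X.G.~Viennot, \emph{Moments des $q$-polyn\^omes de Laguerre et la bijection de Foata--Zeilberger}, Adv. in Appl. Math. \textbf{15} (1994), 262--304.

\bibitem{Rea} N.~Reading, \emph{Clusters, Coxeter-sortable elements and noncrossing partitions}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5931--5958.

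\bibitem{Stu231} C.~Stump, \emph{On bijections between $231$-avoiding permutations and Dyck paths}, arXiv:0803.3706.

\bibitem{Stu} C.~Stump, \emph{More bijective Catalan combinatorics on permutations and on signed permutations}, arXiv:0808.2822.

\end{thebibliography}
\end{document}
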